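\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bb{\bar\beta}
\def\bo{\bar\omega}

\begin{document}

\begin{center}
{\Large\bf Vacuum Energy and the Stability of \\ Conical Brane Worlds in 6D Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which conical brane world solutions of 6D gauged supergravity minimise the 4D vacuum energy. The brane tensions are arbitrary, and the deformations of the extra dimensions may have any size and any shape. A solution with cone angles $2\pi\beta$ and $2\pi\bb$ is an absolute minimum if and only if every gauge boson has monopole number $|N|\leq1$ and no integer lies strictly between $\beta$ and $\bb$. Otherwise it is not even a local minimum. For non-negative tensions the known linear criterion thus becomes a nonlinear energy bound. Negative tensions, contrary to an earlier conclusion, never remove the Yang-Mills instability, and they can create a gravitational one. In particular, every warped conical solution with its monopole in $U(1)_R$ has a deformation of negative energy, and we construct the associated tachyon in closed form.
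\end{abstract}

\tableofcontents

\section{Introduction}

Chiral gauged supergravity in six dimensions \cite{NS} has a rich family of flat brane world vacua. They are warped, axially symmetric deformations of the Salam-Sezgin sphere \cite{SS}, found by Gibbons, G\"uven and Pope (GGP) \cite{GGP} and interpreted in terms of two 3-branes in \cite{warped}. A monopole supports the internal space. In anomaly free models such as that of \cite{RSSS}, it may lie in a non-Abelian factor of the gauge group.

These vacua generically break supersymmetry, so their stability has to be established by calculation. The axially symmetric scalars of the Salam-Sezgin sector were studied in \cite{LP,kicking}, and \cite{kicking} found them marginally stable. Parameswaran, Randjbar-Daemi and Salvio \cite{PRS} treated the gauge field components charged under the monopole. For non-negative tensions they showed that tachyons are absent exactly when all monopole numbers obey $|N^I|\leq 1$, as on the sphere \cite{RSS}. For two special families with negative tension they obtained weaker conditions, and concluded that a sufficiently negative tension stabilises any monopole. The same authors later completed the bosonic spectrum for unwarped solutions with positive tension \cite{PRS2}, and possible endpoints of the monopole instability were examined in \cite{BPZ}.

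These stability results are all linear, and they do not cover the metric deformations of a warped solution that break its axial symmetry. For negative tensions they also depend on boundary conditions taken from a gauge-fixed action. Here we avoid these restrictions by working with the effective potential $V$ of the whole internal configuration, defined through the Hamiltonian constraint. It vanishes on the GGP solutions. Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it Take a conical-GGP solution with any cone angles $2\pi\beta,\,2\pi\bb>0$, and let $N^I$ be the monopole numbers of the gauge bosons. Then $V\geq0$ for all configurations with the same cone angles and gauge bundle if and only if
\begin{description}
\item[(I)] $|N^I|\leq1$ for every $I$, and
\item[(II)] no integer lies strictly between $\beta$ and $\bb$.
\end{description}
If either condition fails, there are arbitrarily small deformations with $V<0$. To first order they are trivial in a neighbourhood of each brane.}
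\medskip

Non-negative tensions have $\beta,\bb\leq1$ and always satisfy (II). For them the criterion of \cite{PRS} therefore guarantees an absolute minimum with respect to all the bosonic fields at once. For negative tensions the theorem contradicts the relaxation reported in \cite{PRS}, and we identify the modes that were lost there. Condition (II) has no counterpart in the analyses above. It fails for every warped solution with the monopole in $U(1)_R$.

Several ideas are borrowed. The potential is of the kind introduced in \cite{Douglas}. It is a version of Perelman's eigenvalue \cite{Perelman}, whose critical points in the presence of flux are Ricci-Yang-Mills solitons \cite{Streets}. Those on surfaces and orbifolds were classified recently \cite{solitons}. The Yang-Mills part of our argument adapts classical work \cite{BN,AB}. The gravitational part was suggested by the $SU(2)$ holonomy constraints of Mondello and Panov \cite{MP} on conical spheres of constant curvature. Their connection is flat. The new step is to build a curved one that contains the dilaton and whose curvature is controlled by the Hamiltonian constraint.

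The paper is arranged as follows. Section \ref{S:theory} describes the theory, the solutions and the potential. In Section \ref{S:bound} we prove that (I) and (II) are sufficient, and in Section \ref{S:neg} that they are necessary. Section \ref{S:stab} draws the consequences for the various brane worlds. After the conclusions, three appendices give the algebra.

\section{6D Supergravity and its Conical Vacua}\label{S:theory}

\subsection{The theory and solution}

We start from the action of \cite{PRS} and pass to the string frame, with metric $e^{-\kappa\sigma/2}G_{MN}$ and dilaton $f_6=-\kappa\sigma$. The bulk Lagrangian is then $\kappa^{-2}e^{-f_6}$ times
\be
R+(\partial f_6)^2-\tfrac14|F_{MN}|^2-\tfrac{\kappa^2}{12}H^2-\kappa^2g_{\alpha\beta}D\Phi^\alpha\!\cdot\! D\Phi^\beta-\tfrac{8}{\kappa^2}v(\Phi).
\label{action}
\ee
Here $F=d{\cal A}+{\cal A}\wedge{\cal A}$. The gauge couplings and $\kappa$ have been absorbed into the invariant norm on the Lie algebra of the compact, connected gauge group ${\cal G}$. As in \cite{PRS}, the hyperscalar metric is positive and $v(\Phi)\geq v(0)=g_1^2$. We define $\Lambda=8g_1^2/\kappa^2=4/r_0^2$ and choose units with $r_0=1$, so that $\Lambda=4$.

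The branes carry only tension. They produce cone angles $2\pi\beta$ and $2\pi\bb$, where
\be
\beta=\frac1\omega=1-\frac{\kappa^2T}{4\pi},\qquad \bb=\frac1{\bo}=1-\frac{\kappa^2\overline T}{4\pi}.
\ee
In this frame the conical-GGP solution is the direct product of Minkowski space with an internal surface $(\Sigma,g)$. It has $H=\Phi=0$ and, up to a constant shift of the dilaton,
\be
g=d\xi^2+\frac{x(1-x)}{W^2}\,d\varphi^2,\qquad e^{-f_6}=W=\omega(1-x)+\bo x,\qquad {\cal A}=\frac{\Gamma}{2\pi}\,y\,d\varphi ,
\label{GGP}
\ee
with $x=\sin^2\xi$, $0\leq\xi\leq\pi/2$ and $y=\bo x/W$. The Einstein frame is warped exactly when $\beta\neq\bb$. The total flux $\Gamma$ is an element of the Lie algebra, and the $N^I$ are the eigenvalues of ${\rm ad}\,\Gamma/2\pi i$.

For any gauge field on $\Sigma$ we write $h=|F_{12}|/\sqrt2$, using an orthonormal frame. On the solution,
\be
h=\frac{2\sqrt{\omega\bo}}{W},\qquad \int h\,d\Sigma=\frac{|\Gamma|}{\sqrt2}=2\pi\sqrt{\beta\bb}\,.
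\label{flux}
\ee

\subsection{The configurations}

We now deform all the internal fields. By uniformisation, any metric on the sphere with two conical points has the form
\be
g=e^{2w}(dt^2+d\varphi^2),\qquad -\infty<t<\infty ,
\ee
with the branes at $t=\pm\infty$. For (\ref{GGP}) one has $e^t=x^{\omega/2}(1-x)^{-\bo/2}$. We denote the flat Laplacian $\partial_t^2+\partial_\varphi^2$ by $\Delta_0$, and that of $g$ by $\Delta$.

We consider initial data that are at rest, and homogeneous and isotropic in the three large dimensions. Their spatial metric and dilaton are
\be
e^{2b}\,ds_3^2+g,\qquad f_6=f+3b .
\ee
Here $ds_3^2$ has constant scalar curvature $R_3$, and $w,f,b,\Phi,{\cal A}$ are arbitrary fields on $\Sigma$, smooth away from the branes. We normalise $ds_3^2$ by $\sup b=0$. At the branes we require that
\begin{itemize}
\item as $t\to-\infty$, the functions $w-\beta t$, $f$ and $b$ are bounded and their derivatives tend to zero uniformly in $\varphi$, and likewise for $w+\bb t$, $f$ and $b$ as $t\to+\infty$;
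\item the holonomy of ${\cal A}$ around the circles of constant $t$ tends to the identity at both ends.
\end{itemize}
The holonomies then trace out a loop in ${\cal G}$, whose homotopy class labels the gauge bundle. We keep this class fixed.

\subsection{The effective potential}

The brane tensions cancel the delta functions in the curvature. Away from the branes, the Hamiltonian constraint of (\ref{action}) reads
\be
{\cal R}-h^2-{\cal P}=\Lambda-e^{-2b}R_3,\qquad {\cal R}\equiv2K+2\Delta f-|\nabla f|^2 ,
\label{constraint}
\ee
where $K$ is the Gaussian curvature of $g$ and
\be
{\cal P}=3|\nabla b|^2+\tfrac{\kappa^2}{12}H^2+\kappa^2|D\Phi|^2+\tfrac8{\kappa^2}\left[v(\Phi)-v(0)\right]\geq0 .
\ee
The other constraints hold trivially for data at rest.

In 4D gravity, such data have $R_3=16\pi G$ times the energy density. We therefore define the effective potential of a solution of (\ref{constraint}) by
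\be
V\equiv R_3 .
\ee
As in \cite{Douglas}, the constraint determines the warping together with $V$. For $b=0$ it says that $e^{-f/2}$ is the ground state of $-4\Delta+2K-h^2-{\cal P}$, with eigenvalue $\Lambda-V$. The solution (\ref{GGP}) has $V=0$.

\section{A Bound on the Vacuum Energy}\label{S:bound}

\subsection{Holonomy and curvature}

We will use one standard fact twice (see for instance \cite{holonomy}). Take a connection on the cylinder, with compact structure group and curvature $\Omega$, in the gauge where its $t$ component vanishes. Let $U(t)$ be the holonomy around the circle at $t$. Differentiating the path-ordered exponential expresses $U^{-1}dU/dt$ as the integral over $\varphi$ of conjugates of $-\Omega_{t\varphi}$. The norm is invariant under conjugation, and so
\be
\mbox{length of the path }U(t)\ \leq\ \int|\Omega_{t\varphi}|\,dt\,d\varphi .
\label{stokes}
\ee

\subsection{The gauge flux}

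Apply (\ref{stokes}) to ${\cal A}$. The shortest loop through the identity in a given homotopy class is a one-parameter subgroup, whose generator we call $\Gamma_{\min}$. Hence
\be
\int h\,d\Sigma\geq\frac{|\Gamma_{\min}|}{\sqrt2}
\label{hmin}
\ee
for every gauge field on the bundle, Abelian or not.

If (I) holds then $|\Gamma_{\min}|=|\Gamma|$. To see this, conjugate both generators into the same Cartan subalgebra. Since their loops are homotopic, they differ by an element of the coroot lattice. All the monopole numbers of $\Gamma_{\min}$ lie between $-1$ and $1$, because otherwise subtracting a coroot would shorten it. So both generators can be moved by the Weyl group into the closed fundamental alcove. This alcove meets each orbit of the affine Weyl group exactly once \cite{Humphreys}, and the two generators therefore coincide there.

\subsection{The internal geometry}

Next we show that the geometry can support only a limited amount of flux. Suppose that
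\be
{\cal R}\geq k^2+\eta^2
\label{hyp}
\ee
for a constant $k>0$ and a function $\eta\geq0$. Define
\be
K_f=K+\Delta f=-e^{-2w}\Delta_0(w-f).
\ee
Then (\ref{hyp}) and the behaviour at the branes give
\be
2K_f\geq k^2+|\nabla f|^2+\eta^2,\qquad \int K_f\,d\Sigma=2\pi(\beta+\bb).
\label{GB}
\ee

Let $J_a=-i\sigma_a/2$ be the generators of $SU(2)$, taken to be orthonormal, with $[J_1,J_2]=J_3$ and cyclic permutations. We introduce the auxiliary connection
\be
{\cal C}_t=-\partial_\varphi(w-f)\,J_3+ke^wJ_1,\qquad {\cal C}_\varphi=\partial_t(w-f)\,J_3+ke^wJ_2 .
\ee
Its curvature $\Omega_{t\varphi}=\partial_t{\cal C}_\varphi-\partial_\varphi{\cal C}_t+[{\cal C}_t,{\cal C}_\varphi]$ is
\be
\Omega_{t\varphi}=e^{2w}(k^2-K_f)\,J_3+ke^w\left(\partial_tf\,J_2-\partial_\varphi f\,J_1\right).
\ee
Writing $|\Omega|=e^{-2w}|\Omega_{t\varphi}|$ and using (\ref{GB}), we find
\be
|\Omega|^2=K_f^2-k^2\left(2K_f-k^2-|\nabla f|^2\right)\leq K_f^2-k^2\eta^2 .
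\label{key}
\ee

The curvature $\Omega$ cannot be small everywhere, because the holonomies at the two branes need not match. Indeed ${\cal C}_\varphi\to\beta J_3$ at one end and ${\cal C}_\varphi\to-\bb J_3$ at the other. The distance of $\exp(\pm2\pi\beta J_3)$ from the identity is $2\pi\langle\beta\rangle$, where $\langle\beta\rangle$ is the distance from $\beta$ to the nearest even integer. This distance is invariant under conjugation, so (\ref{stokes}) gives
\be
\int|\Omega|\,d\Sigma\geq2\pi d,\qquad d\equiv\left|\langle\beta\rangle-\langle\bb\rangle\right| .
\label{mismatch}
\ee

By (\ref{GB}) and (\ref{key}), $K_f$ is at least the length of the plane vector $(|\Omega|,k\eta)$. The integral of this length is at least the length of the integral. Together with (\ref{GB}) and (\ref{mismatch}), this yields
\be
k^2\left(\int\eta\,d\Sigma\right)^2\leq4\pi^2\left[(\beta+\bb)^2-d^2\right].
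\label{fluxineq}
\ee

\subsection{The bound}

The function $\langle\beta\rangle$ has slope $\pm1$ and changes direction at every integer. Thus $d\leq|\beta-\bb|$, with equality precisely when (II) holds.

Suppose that a configuration has $V<0$. Since $b\leq0$, the constraint (\ref{constraint}) implies (\ref{hyp}) with $k^2=\Lambda-V$ and $\eta=h$. Combining (\ref{fluxineq}), (\ref{hmin}) and (\ref{flux}), we obtain for $\Gamma_{\min}\neq0$
\be
V\geq\Lambda\left[1-\frac{|\Gamma|^2}{|\Gamma_{\min}|^2}\,\frac{(\beta+\bb)^2-d^2}{4\beta\bb}\right].
\label{bound}
\ee
The right hand side is never positive, so (\ref{bound}) also holds when $V\geq0$. Under (I) and (II) it vanishes. This proves that the two conditions are sufficient.

\section{Deformations that Lower the Energy}\label{S:neg}

From now on $b=\Phi=H=0$.

\subsection{Charged gauge fields}\label{S:YM}

Keep the metric (\ref{GGP}) and replace ${\cal A}$ by ${\cal A}+\epsilon a$. We take $a$ to vanish near the branes and to lie along a pair of roots with monopole numbers $\pm N$, $N>0$. The dilaton is determined by (\ref{constraint}). Since $Da$ is orthogonal to the background $F$, there is no term of order $\epsilon$ in $h^2$. Perturbation theory for the non-degenerate ground state then gives
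\be
V=\epsilon^2\,\frac{{\cal H}(a)}{\int W d\Sigma}+O(\epsilon^3),\qquad
{\cal H}(a)=\frac12\int W\left(|Da|^2+2\langle F,a\wedge a\rangle\right)d\Sigma ,
\ee
where the norms are those of two-forms.

The form ${\cal H}$ depends on the metric and dilaton only through the area element $d\Sigma/W$. In the coordinate $y$ we have
\be
\frac{d\Sigma}{W}=\frac{dy\,d\varphi}{2\omega\bo},\qquad{\cal A}=\frac{\Gamma}{2\pi}\,y\,d\varphi,\qquad 0<y<1 .
\ee
Up to a positive constant, ${\cal H}$ is therefore the same for all tensions. It equals the Yang-Mills Hessian of the round sphere, with $y=(1-\cos\vartheta)/2$.

On the round sphere this Hessian has exactly $N-1$ complex negative directions \cite{BN,AB,RSS}. Requiring $a$ to vanish near the poles does not change the count. The Hessian is continuous in the Sobolev norm $H^1$, and in two dimensions a logarithmic cutoff around a point changes a smooth field by arbitrarily little in that norm. We conclude that {\it there are exactly $N-1$ complex negative directions, whatever the tensions}. In particular, (I) is necessary.

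The corresponding tachyons can be written down. For $j=1,\dots,N-1$, Appendix \ref{A:YM} shows that
\be
a=\frac{x^{j\omega/2}(1-x)^{(N-j)\bo/2}}{W}\,e^{ij\varphi}\,(dt+i\,d\varphi)
\label{YMmode}
\ee
solves the linearised equations and the Gauss law, with
\be
M^2=-\frac{2}{r_0^2}\left[j\omega+(N-j)\bo\right]<0 .
\label{YMmass}
\ee

The spectrum of \cite{PRS} contains (\ref{YMmode}) only when $j\omega\geq1$ and $(N-j)\bo\geq1$. At a distance $\rho$ from the first brane, the mode has size $\rho^{j\omega-1}$. It is always normalisable, and its field strength $Da$ is bounded. When $j\omega<1$, however, the individual derivatives $D_ia_j$ are not square integrable. These derivatives appear in the light-cone action, and the boundary condition derived from that action discards the mode. The gauge invariant energy contains only $Da$. As we have just seen, it is lowered even by fields that vanish near the branes.

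\subsection{Salam-Sezgin sector}\label{S:grav}

Now keep the flux in its Abelian direction, and consider deformations proportional to $\cos m\varphi$ with $m\geq1$. The background is the $m$-fold cover of the one with parameters $\beta/m$ and $\bb/m$. It is therefore enough to calculate at $m=1$, and to replace $(\omega,\bo)$ by $(m\omega,m\bo)$ at the end. We abbreviate
\be
s=\omega+\bo,\qquad p=\omega\bo,\qquad \tau=(1-\omega)(1-\bo)=1-s+p .
\ee

Convenient variables are $W=e^{-f}$, $u=2w-f$ and the flux density $B=he^{2w}$. We also write $\psi=hW=BW^2e^{-u}$, whose background value is the constant $\psi_0=2\sqrt p$. Consider
\be
I=\int W({\cal R}-h^2-\Lambda)\,d\Sigma=-\int\left(W\Delta_0u+\Lambda e^u+B^2W^2e^{-u}\right)dt\,d\varphi .
\label{I}
\ee
When the constraint holds, $I=-V\int Wd\Sigma$. The variational derivatives of $I$ with respect to $u$, $W$ and $B$ are
\be
E_u=-\Delta_0W-e^u\left(\Lambda-\frac{\psi^2}{W^2}\right),\qquad E_W=-\Delta_0u-\frac{2\psi^2e^u}{W^3},\qquad E_B=-2\psi .
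\label{EL}
\ee
The background has $E_u=E_W=0$ and constant $E_B$, so it is stationary at fixed total flux. Moreover
\be
E_W+E_u/W=e^{2w}({\cal R}-h^2-\Lambda).
\label{lincon}
\ee

Let a subscript $1$ denote a first order variation. We choose
\be
W_1=\left(s-p-\frac pW\right)Y,\qquad u_1=p\left(\frac1W+\frac1{W^2}\right)Y,\qquad \psi_1=\tau\psi_0Y,
\label{mode}
\ee
where $Y=x^{\omega/2}(1-x)^{\bo/2}\cos\varphi$. These vanish at both branes and preserve the total flux. Appendix \ref{A:mode} shows that
\be
\delta E_u=-\frac{4p\tau e^uY}{W},\qquad \delta E_W=\frac{4p\tau e^uY}{W^2}.
\label{dE}
\ee
By (\ref{lincon}), the linearised constraint is satisfied. The same appendix evaluates the second order term of $I$:
\be
I_2=-2ps\,\tau\int e^uY^2\left(\frac2W+\frac1{W^2}\right)dt\,d\varphi .
\label{I2}
\ee

In Appendix \ref{A:finite} we turn (\ref{mode}) into an exact solution of the constraint, whose metric and dilaton near each brane are isometric to those of the background. Its potential is $V=-\epsilon^2I_2/\int Wd\Sigma+O(\epsilon^3)$, up to an error in $I_2$ that can be made as small as we like. Restoring $m$, we have $\tau=\omega\bo(\beta-m)(\bb-m)$. Hence $V<0$ for small $\epsilon\neq0$ whenever
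\be
(\beta-m)(\bb-m)<0 .
\ee
So (II) is necessary, and the proof of the theorem is complete.

The deformation (\ref{mode}) is also a Kaluza-Klein eigenmode. For $\tau\neq0$, Appendix \ref{A:mode} extends it to a solution of all the linearised 6D bulk equations, with
\be
M^2=\frac{2m\,\omega\bo}{r_0^2}\left(2m-\beta-\bb\right),
\label{mass}
\ee
provided that this is non-zero. The metric and dilaton perturbations are bounded and vanish at the branes, and the perturbed field strength is square integrable. The mode is not pure gauge, since it changes the scalar $\psi$, which is constant in the background.

\section{Stability Analysis}\label{S:stab}

\subsection{Non-negative tensions}

Here (II) is automatic, so the solution is an absolute minimum exactly when (I) holds. This applies, for example, to the $E_7\times E_6\times U(1)_R$ model with the minimal monopole in $E_6$ \cite{RSSS,PRS}, for any non-negative tensions allowed by flux quantisation.

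If (I) fails and $\Gamma_{\min}\neq0$, the bound (\ref{bound}) is still attained. Take the configuration (\ref{GGP}), replace $\Gamma$ by $\Gamma_{\min}$, and multiply all internal lengths by $|\Gamma_{\min}|/|\Gamma|$. This solves (\ref{constraint}) with
\be
V=-\Lambda\left(\frac{|\Gamma|^2}{|\Gamma_{\min}|^2}-1\right).
\ee
The minimal monopole, proposed as the endpoint of the decay in \cite{BPZ}, is thus the true global minimum of $V$.

When (I) holds, the inequality (\ref{fluxineq}) also restricts time evolution, in the spirit of \cite{FM}. Consider a homogeneous and isotropic solution with $R_3=0$. Let $\Theta$ be the mean curvature of a spatial slice minus the normal derivative of $f_6$. Assume that $\Theta$ is constant on each slice, and that the slices obey our conditions at the branes. The constraint becomes
\be
{\cal R}-h^2-{\cal P}-{\cal K}=\Lambda-\Theta^2,
\ee
where ${\cal K}\geq0$ is the sum of the squared extrinsic curvature and the kinetic terms of the matter fields. For $\Theta^2<\Lambda$, Eqs.~(\ref{hmin}) and (\ref{fluxineq}) give
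\be
1\leq\frac{1}{2\pi\sqrt{\beta\bb}}\int\sqrt{h^2+{\cal P}+{\cal K}}\;d\Sigma\leq\left(1-\frac{\Theta^2}{\Lambda}\right)^{-1/2}.
\label{dyn}
\ee
The normal component of the Einstein equations is $\partial_0\Theta=\Delta\ell-\nabla f\cdot\nabla\ell-\ell\,{\cal K}'$, where $\ell>0$ is the lapse and ${\cal K}'\geq0$ is another sum of squares. If $\partial_t\ell\to0$ at the branes, integration against $e^{-f}$ shows that $\Theta$ cannot increase. Therefore, for as long as this slicing exists and $\Theta\geq0$, the initial value of $\Theta$ controls the excitation of the fields through (\ref{dyn}).

\subsection{Negative tensions}

Condition (I) is needed for all tensions, so negative tensions do not enlarge the list of viable models. When it holds, condition (II) distinguishes three cases.

\begin{description}
\item[(i)] The tensions have opposite signs. Then $m=1$ lies strictly between $\beta$ and $\bb$, and the solution is never a local minimum. By (\ref{mass}), this mode is a tachyon when $T+\overline T<0$.
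\item[(ii)] One tension is negative and the other vanishes. The solution is a minimum if and only if the deficit angle is at least $-2\pi$.
\item[(iii)] Both tensions are negative. The solution is a minimum if and only if $\beta$ and $\bb$ lie in a common interval $[n,n+1]$, with $n$ an integer.
\end{description}

A minimum of $V$ in case (iii) should not be read as dynamical stability. The mode (\ref{mass}) with $m=1$ then has $M^2<0$ although it raises $V$, which is the behaviour of a ghost. Its transverse gradients diverge at the branes, so whether it is admitted depends on the boundary conditions. The negative energy deformations of the theorem have no such ambiguity.

\subsection{The monopole in $U(1)_R$}

For this embedding, which is the only one in the Salam-Sezgin model, flux quantisation requires $\beta\bb=N^2$ with $N$ a positive integer \cite{GGP,PRS}. If the solution is warped then $\beta\neq\bb$. It follows that $N$ lies strictly between $\beta$ and $\bb$, and that $\beta+\bb>2N$. The mode with $m=N$ therefore lowers $V$ and has
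\be
M^2=-\frac{2}{Nr_0^2}\left(\sqrt\beta-\sqrt{\bb}\right)^2<0 .
\ee
So {\it no warped conical solution with its monopole in $U(1)_R$ is a local minimum of the energy}. This is consistent with \cite{kicking}, where only $m=0$ was considered.

\subsection{Orbifolds}

In \cite{PRS} the identification $\varphi\sim\varphi+\pi$ was proposed in order to fix the branes. It keeps only even $m$. An invariant configuration descends to a sphere with parameters $\beta/2$ and $\bb/2$, carrying half of $\int h\,d\Sigma$, and (\ref{fluxineq}) applies there. Given (I), the orbifold is thus an absolute minimum if and only if no {\it even} integer lies strictly between $\beta$ and $\bb$.

The modes (\ref{YMmode}) with consecutive $j$ have opposite parity, so at least one survives whenever $N\geq3$. The single mode at $N=2$ may be projected out, depending on how the identification acts on the gauge bundle. Its parity does not depend on the tensions.

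\section{Conclusions}

We have classified the conical-GGP solutions according to whether they minimise the vacuum energy. There is no intermediate case: each one is either an absolute minimum or fails to be a local one. Conditions (I) and (II) have a common origin. Each says that a path of holonomies is as short as it can be, in the gauge group for (I) and in the auxiliary $SU(2)$ for (II).

For model building, the outcome favours non-negative tensions. With a minimal monopole, these vacua are protected by a nonlinear energy bound that does not use supersymmetry. Negative tensions cannot rescue a non-minimal monopole, and the warped solutions supported by $U(1)_R$ flux all have directions of negative energy.

Our bound is classical, and it concerns configurations that are homogeneous in the three large dimensions. We have not proved a positive energy theorem for localised disturbances, nor the long-time existence of the slicing used in (\ref{dyn}). It would be interesting to know whether (\ref{fluxineq}), applied to suitable two-dimensional slices of general initial data, leads to such a theorem.

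\appendix

\section{The Charged Tachyons}\label{A:YM}

On the background we have
\be
e^u=\frac{x(1-x)}{W},\qquad \partial_t=2e^u\partial_x,\qquad \partial_tW=2(\bo-\omega)e^u,\qquad \partial_ty=\frac{2pe^u}{W^2}.
\label{basic}
\ee
On the complex root component of $a$, the covariant derivative is $D=d-iNy\,d\varphi$. Put $G=W^2e^{-u}(D_ta_\varphi-D_\varphi a_t)$. The linearised Yang-Mills equations are
\be
M^2Wa_t=D_\varphi G+2iNp\,a_\varphi,\qquad M^2Wa_\varphi=-D_tG-2iNp\,a_t ,
\label{YMeq}
\ee
together with the Gauss law $D_t(Wa_t)+D_\varphi(Wa_\varphi)=0$. As a check on the signs, $a=D\lambda$ gives $G=-2iNp\lambda$ and makes both right hand sides vanish.

The mode (\ref{YMmode}) has $a_t=Z/W$ and $a_\varphi=iZ/W$, where
\be
D_tZ=(j-Ny)Z,\qquad D_\varphi Z=i(j-Ny)Z .
\ee
The Gauss law follows at once, and $G=-2i(\bo-\omega)Z$. Both equations (\ref{YMeq}) reduce to
\be
M^2=2(\bo-\omega)(j-Ny)-\frac{2Np}{W}.
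\ee
Since $(\bo-\omega)y=\bo-p/W$, this is the constant (\ref{YMmass}).

\section{The Salam-Sezgin Mode}\label{A:mode}

\subsection{Second variation}

From (\ref{basic}) one finds
\begin{align}
(\partial_tW)^2&=4e^u\left(s-W-\frac pW\right), & \partial_t^2W&=4e^u\left(\frac p{W^2}-1\right),\nonumber\\
\partial_tW\,\partial_tY&=e^u\left(\frac{4p}W-2s\right)Y, & \Delta_0Y&=-4pe^u\left(\frac1W+\frac1{W^2}\right)Y,
\label{ids}
\end{align}
and hence
\be
\frac{\Delta_0(YW^{-n})}{4e^uY}=-\frac{n^2-ns+p}{W^{n+1}}+\frac{n(n+1)s-(2n+1)p}{W^{n+2}}-\frac{n(n+2)p}{W^{n+3}} .
\label{Ln}
\ee
Linearising (\ref{EL}) with $\psi_1=\tau\psi_0Y$ gives
\begin{align}
\delta E_u&=-\Delta_0W_1-4e^u\left[\left(1-\frac p{W^2}\right)u_1-\frac{2p\tau Y}{W^2}+\frac{2pW_1}{W^3}\right],\nonumber\\
\delta E_W&=-\Delta_0u_1-\frac{8pe^u}{W^3}\left[u_1+2\tau Y-\frac{3W_1}{W}\right].
\end{align}
We insert (\ref{mode}) and use (\ref{Ln}) with $n=0,1,2$. In each line all powers of $W$ but one cancel, leaving (\ref{dE}).

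The variation of the flux density is $B_1=\psi_0e^uW^{-2}(\tau Y+u_1-2W_1/W)$. The second order term of $I$ is therefore
\begin{align}
I_2&=\frac12\int\left(u_1\,\delta E_u+W_1\,\delta E_W-2\psi_1B_1\right)dt\,d\varphi\nonumber\\
&=2p\tau\int e^uY^2\left[\frac{3s-4p-2}{W^2}+\frac{4s-8p}{W^3}-\frac{6p}{W^4}\right]dt\,d\varphi .
\label{I2raw}
\end{align}
To find its sign, note that $e^udt=dx/2$ and that
\be
(\bo-\omega)\,\partial_x\!\left[\frac{x(1-x)Y^2}{W^n}\right]=Y^2Z_n,\qquad
Z_n=\frac{n-2-s}{W^{n-1}}+\frac{2p+(1-n)s}{W^n}+\frac{np}{W^{n+1}} .
\ee
We may thus add $2Z_2+2Z_3$ to the bracket in (\ref{I2raw}) without changing the integral. The bracket becomes $-s(2/W+1/W^2)$, which proves (\ref{I2}).

\subsection{The six-dimensional equations}

With $H=\Phi=0$, the bulk equations are
\begin{align}
&{\cal E}_{MN}\equiv R_{MN}+\nabla_M\nabla_Nf-\tfrac12F_{MP}F_N{}^P=0,\qquad\nabla^M(e^{-f}F_{MN})=0,\nonumber\\
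&R+2\Box f-(\partial f)^2-\tfrac14F^2=\Lambda .
\end{align}
Let $\chi$ be a 4D field with $\Box\chi=M^2\chi$, and let $a,b$ label internal directions. We perturb only $g_{ab}$, $f$ and ${\cal A}_a$, by $\chi\gamma_{ab}$, $\chi\phi$ and $\chi\alpha_a$ respectively. Then $F\wedge\delta F=0$, so it is consistent to keep $H=0$.

Write $\delta_2$ for the variation of the purely two-dimensional expressions. The $\mu\nu$, $ab$ and internal Maxwell equations become
\be
\phi=\tfrac12{\rm tr}\,\gamma,\qquad \tfrac12M^2\gamma_{ab}=\delta_2{\cal E}_{ab},\qquad M^2W\alpha=-\sqrt2\,{*d\psi_1},
\label{lin}
\ee
with $*dt=d\varphi$. The last of these implies the Gauss law $\nabla^a(W\alpha_a)=0$. Given the first, the dilaton equation is the linearised constraint $\delta_2({\cal R}-h^2)=0$. The $\mu a$ equation is $W^{-1}\nabla^b(W\gamma_{ab})=F_a{}^b\alpha_b$. For $M^2\neq0$ it follows from the others, by linearising the identity
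\be
\nabla^b(W{\cal E}_{ab})=\tfrac12W\,\partial_a({\cal R}-h^2)-\tfrac12F_a{}^c\,\nabla^b(WF_{bc}).
\ee

We take $(\gamma,\phi,d\alpha)$ to be the deformation (\ref{mode}) plus the Lie derivative of the background along a vector field $X$. With $f_1=-W_1/W$ and $2w_1=u_1+f_1$, we choose
\be
M^2X_a=\partial_af_1-2w_1\partial_af=\frac{\Xi_a}{W},\qquad \Xi=u_1dW-dW_1=(p-s)\,dY+\frac pW(dY+YdW).
\ee
The Lie derivative does not affect $\delta_2{\cal E}_{ab}$, $\psi_1$ or the constraint.

On the background $\nabla_a\nabla_bf$ is proportional to $g_{ab}$. The traceless part of $\delta_2{\cal E}_{ab}$ is that of $\nabla_a\nabla_bf_1-2\nabla_{(a}w_1\nabla_{b)}f$, and hence that of $M^2\nabla_{(a}X_{b)}$, as (\ref{lin}) requires. For the trace we use $g^{ab}{\cal E}_{ab}=({\cal R}-h^2-\Lambda)-e^{-u}E_u$.

Three conditions remain. They are the first equation in (\ref{lin}), the trace of the second, and the exterior derivative of the third. With $i$ summed over $t,\varphi$, they read
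\begin{align}
&\partial_i\Xi_i=-M^2e^uu_1,\label{c1}\\
&\Xi_t\,\partial_tW=-e^u\left(M^2W_1+4p\tau Y\right),\label{c2}\\
&M^2B_1+\psi_0\,\partial_i\!\left(\frac{\Xi_i}{W^2}\right)+\partial_i\!\left(\frac{\partial_i\psi_1}{W}\right)=0 .\label{c3}
\end{align}
The identities (\ref{ids}) give
\be
\partial_i\Xi_i=(2s-4p)\,e^uu_1,\qquad \Xi_t\,\partial_tW=e^uY\left[2s(s-p)-4p+\frac{p(4p-2s)}{W}\right].
\ee
So (\ref{c1}) and (\ref{c2}) hold for $M^2=4p-2s$. Using them and (\ref{ids}), the left hand side of (\ref{c3}) equals $\psi_0\tau e^uYW^{-2}(M^2-4p+2s)$, which vanishes. Replacing $(\omega,\bo)$ by $(m\omega,m\bo)$ gives (\ref{mass}).

Finally, we apply the diffeomorphism with components $-\chi X_a$ and $M^{-2}f_1\partial_\mu\chi$. This brings the perturbation to the form
\be
\delta g_{ab}=2w_1g_{ab}\chi,\quad \delta f=f_1\chi,\quad \delta g_{\mu\nu}=\frac{2f_1}{M^2}\,\partial_\mu\partial_\nu\chi,\quad \delta g_{\mu a}=\frac{2w_1}{M^2}\,\partial_af\,\partial_\mu\chi .
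\ee
All of these are $O(\rho^{m\omega})$ at the first brane, as is $\delta F_{ab}$. The components $\delta F_{\mu a}$ are $O(\rho^{m\omega-1})$, which is square integrable. The second brane is similar.

\section{Solving the Constraint Exactly}\label{A:finite}

We work at $m=1$ and describe the end $t\to-\infty$. The other end is treated in the same way. There the mode (\ref{mode}) behaves as
\be
w_1=e^t\cos\varphi\,[c_1+O(x)],\qquad f_1=e^t\cos\varphi\,[c_2+O(x)],
\ee
and the estimates may be differentiated in $t$.

Put $z=e^{t+i\varphi}$. The coordinate change $z\to z/(1-\epsilon cz)$ fixes the brane. To first order it produces
\be
w_1=c\,e^t\cos\varphi\,[1+\beta+O(x)],\qquad f_1=O(xe^t).
\ee
Choose $c=(c_1-c_2)/(1+\beta)$. The difference between the mode and this pure gauge term then has $f_1=O(e^t)$ and $w_1-f_1=O(xe^t)$. We cut the difference off smoothly over the interval $-L-1<t<-L$.

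The linearised constraint determines $h_1=\delta{\cal R}/2h$ from
\be
\delta{\cal R}=-2e^{-2w}\left[\Delta_0(w_1-f_1)+\partial_tf\,\partial_tf_1\right]-2w_1{\cal R}.
\ee
Here $e^{2w}$ is comparable to $x$, and $\partial_tf=O(x)$. The cutoff therefore changes $w_1$, $f_1$, their derivatives and $h_1$ by $O(e^t)$, and only for $t<-L$. The resulting change in $I_2$ tends to zero as $L\to\infty$. We fix $L$ large enough that the sign of $I_2$ is unchanged.

Now choose a smooth family $(w_\epsilon,f_\epsilon)$ with this first order term, which near each brane equals the pull-back of the background by the finite coordinate change. Define the magnetic field by
\be
h_\epsilon=\sqrt{{\cal R}_\epsilon-\Lambda+V},
\ee
with the flux along $\Gamma$. This is well defined for small $\epsilon$ and $V$, because the background $h$ is bounded away from zero. It solves (\ref{constraint}) exactly.

The total flux $\int h_\epsilon\,d\Sigma_\epsilon$ has a positive derivative with respect to $V$. Its derivative with respect to $\epsilon$ vanishes at $\epsilon=V=0$, because of the factor $\cos\varphi$. By the implicit function theorem, there is a smooth $V(\epsilon)=O(\epsilon^2)$ for which the flux keeps its background value. The field strength then comes from a connection on the original bundle.

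Since $I$ is stationary at fixed flux, along this family we have
\be
-V\int W_\epsilon\,d\Sigma_\epsilon=I=\epsilon^2I_2+O(\epsilon^3),
\ee
which is the relation used in Subsection \ref{S:grav}.

\begin{thebibliography}{99}
\bibitem{Perelman} G. Perelman, ``The entropy formula for the Ricci flow and its geometric applications,'' math/0211159.
\end{thebibliography}

\end{document}
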